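\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\wh}{\widehat}

\title{The $p$-$\theta$ relation in mating of trees from rotation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the mating-of-trees description of Liouville quantum gravity, a flow line of angle $\theta$ is encoded by a skew Brownian motion with some parameter $p$. Ang, Sun and Yu determined $p$ as a function of $\theta$, along with the constant that converts quantum length into local time. They used the conformal welding of quantum triangles and the boundary three-point function of Liouville conformal field theory. We prove both formulas, for all values of the parameters, without either tool. We compute the law of the area of one triangle bounded by flow lines in two ways, each time by optional stopping. The comparison reduces to Cauchy's functional equation.
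\end{abstract}

\section{Introduction}

The mating-of-trees theorem~\cite{DMS21} encodes a Liouville quantum gravity (LQG) surface, decorated by a space-filling Schramm-Loewner evolution (SLE), by a planar Brownian motion. Imaginary geometry~\cite{MS17} places a whole family of such curves on one surface, one for each angle. Pairs and triples from this family appear in the scaling limits of bipolar-oriented maps~\cite{GHS16} and of Schnyder woods~\cite{LSW17}. Pairs also give rise to the skew Brownian permutons~\cite{Bor23}.

Seen from one space-filling curve, a flow line of angle $\theta$ becomes a skew Brownian motion~\cite{GHS16}. Its parameter $p$ is the quantity visible in discrete models, whereas $\theta$ is the quantity visible to SLE. Ang, Sun and Yu~\cite{ASY25} found the exact relation between the two by means of Liouville conformal field theory (LCFT).

This paper gives a short proof of their relation. It uses only the results that set up the problem: imaginary geometry, the mating-of-trees theorem, and the encoding of a flow line by a skew Brownian motion. The one explicit number taken as input is the correlation of the planar Brownian motion. The dependence on $\theta$ is then forced by the fact that imaginary geometry has no preferred direction.

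We state the results in Section~\ref{subsec:main}, discuss earlier work in Section~\ref{subsec:related}, and outline the argument in Section~\ref{subsec:strategy}. Section~\ref{sec:pre} lists the inputs. Section~\ref{sec:triangle} describes a triangle from the point of view of two space-filling curves. Section~\ref{sec:p} computes the law of its area and deduces the formulas.

\subsection{Main result}\label{subsec:main}

Fix $\gamma\in(0,2)$. Take a $\gamma$-quantum cone $(\bbC,h,0,\infty)$ and, independently, a whole-plane Gaussian free field $\wh h$ modulo $2\pi\chi$, where $\chi=\frac2\gamma-\frac\gamma2$. Write $\eta'$ for the north-going space-filling $\mathrm{SLE}_{16/\gamma^2}$ counterflow line of $\wh h$, run at unit quantum area speed with $\eta'(0)=0$. Write $\eta_\theta$ for the flow line of $\wh h$ from $0$ with angle $\theta$. For $\theta\in[-\frac\pi2,\frac\pi2]$ and $t>0$, set
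\[p_\gamma(\theta)=\mathbb P[\eta'(t)\text{ is to the left of }\eta_\theta].\]
By scaling, the choice of $t$ is irrelevant.

\begin{theorem}[{\cite[Theorem 1.1]{ASY25}}]\label{thm:p}
For every $\gamma\in(0,2)$ and $\theta\in[-\frac\pi2,\frac\pi2]$,
\begin{equation}\label{eq:p}
\frac{p_\gamma(\theta)}{1-p_\gamma(\theta)}=\frac{\sin((\frac12-\frac{\gamma^2}8)(\pi-2\theta))}{\sin((\frac12-\frac{\gamma^2}8)(\pi+2\theta))},
\end{equation}
where both sides are $+\infty$ at $\theta=-\frac\pi2$.
\end{theorem}

Let $X$ be the skew Brownian motion that encodes $\eta_\theta$ (Proposition~\ref{prop:contour}). Its symmetric local time at $0$, which is half the local time of $|X|$, equals a constant $c_\gamma(\theta)$ times the quantum length of $\eta_\theta\cap\eta'([0,t])$. The same argument identifies this constant.

\begin{theorem}[{\cite[Theorem 1.2]{ASY25}}]\label{thm:c}
For every $\gamma\in(0,2)$ and $\theta\in[-\frac\pi2,\frac\pi2]$,
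\begin{equation}\label{eq:c}
c_\gamma(\theta)=\frac{\cos((1-\frac{\gamma^2}4)\theta)}{\sin(\frac{\pi\gamma^2}8)}.
\end{equation}
\end{theorem}

\subsection{Related works and the skew Brownian permuton}\label{subsec:related}

The constants $p_\gamma(\theta)$ and $c_\gamma(\theta)$ were introduced by Gwynne, Holden and Sun~\cite{GHS16}, who obtained $c_{\sqrt{4/3}}(0)=2$. The value $p_1(\frac\pi6)=1/(1+\sqrt2)$ comes from Schnyder woods~\cite{LSW17}. The only earlier proof of the general formulas that we know is that of~\cite{ASY25}. It establishes a new conformal welding theorem for quantum wedges and the quantum triangles of~\cite{ASY22}. It then evaluates a boundary three-point function using the shift equations of~\cite{ARSZ23}, and needs the variance of the Brownian motion from~\cite{ARS21}. None of these results is used here. The weight $\gamma^2/2$, which is exceptional in that proof, plays no role in ours.

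Several ideas below come from earlier work. The area cut off on one side of a given length of flow line is the observable of~\cite{ASY25}, and its law~\eqref{eq:area-0} is their Proposition 4.4; we reprove it in a few lines. Reading the order of a second space-filling curve from a family of skew Brownian motions is due to Borga and Maazoun~\cite{BM22} and Borga~\cite{Bor23}. Removing the local time term with the scale function goes back to Harrison and Shepp~\cite{HS81}. Comparison and coalescence of skew Brownian motions with a common one-dimensional driver are studied in~\cite{BBKM01,BC01}. What we add is a second computation of the area, by a space-filling curve that is not aligned with the triangle, and the functional equation that results.

A linear dependence on the angle also appears in~\cite[Proposition 1.14]{BHSY23}: the skew Brownian permuton with parameters $\rho=-\cos(\pi\gamma^2/4)$ and $q=p_\gamma(\theta)$ has expected inversion rate $\frac{\pi-2\theta}{2\pi}$. As observed in~\cite{ASY25}, Theorem~\ref{thm:p} makes this explicit in $(\rho,q)$. By~\eqref{eq:answer} below, the rate is $\omega^{-1}\arg(1-q+qe^{i\omega})$ with $\omega=\arccos\rho$. See~\cite{BFW26} for a recent survey of permutons.

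\subsection{Proof strategy}\label{subsec:strategy}

Measure angles clockwise from the left boundary of $\eta'([0,\infty))$. Thus we put $\xi_a=\eta_{\pi/2-a}$, $p_a=p_\gamma(\frac\pi2-a)$ and $c_a=c_\gamma(\frac\pi2-a)$. For $0<a<b\le\pi$, follow $\xi_b$ for quantum length $\ell$, and from there follow the flow line parallel to $\xi_a$ until it merges with $\xi_a$. This encloses a triangle; see Figure~\ref{fig:triangle}.

The space-filling curve whose left boundaries are parallel to $\xi_a$ sees the area of the triangle as the time a Brownian motion needs to reach the level $p_{b-a}c_{b-a}\ell$. The curve $\eta'$ also sees the area as such a hitting time, but now the level is expressed through $p_a$, $p_b$ and $c_b$. Equating the levels gives
\begin{equation}\label{eq:functional}
p_{b-a}\,c_{b-a}=\frac{(p_b-p_a)\,c_b}{|w_a|},\qquad\text{where } w_a=1-p_a+p_ae^{i\omega}\text{ and }\omega=\pi\Big(1-\frac{\gamma^2}4\Big).
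\end{equation}
This identity forces $\arg w_a$ to be additive in $a$, and both theorems follow.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[yellow!45] (0,0)--(1,1.7)--(-1.445,1.7)--cycle;
\fill[green!25] (1,1.7)..controls(0,2.9)and(-2.2,2.7)..(-2.89,3.4)--(-1.445,1.7)--cycle;
\draw[thick,->] (0,0)--(-4.3,0) node[left]{$\xi_0$};
\draw[thick,->] (0,0)--(3.3,0) node[right]{$\xi_\pi$};
\draw[thick,blue,->] (0,0)--(-3.4,4) node[left]{$\xi_a$};
\draw[thick,red,->] (0,0)--(2,3.4) node[right]{$\xi_b$};
\draw[thick,blue] (1,1.7)..controls(0,2.9)and(-2.2,2.7)..(-2.89,3.4);
\draw[dashed] (1,1.7)--(-1.445,1.7)..controls(-2.8,1.7)and(-2.8,0)..(-3.8,0);
\fill (0,0) circle(1.5pt) node[below]{$0$};
\fill (1,1.7) circle(1.5pt) node[right]{$\eta'(\sigma_\ell)$};
\node at (-0.15,1.1){$U$};
\node at (-0.8,2.2){$V$};
\node at (0.8,0.75){$\ell$};
\end{tikzpicture}
\caption{A schematic picture of the triangle. At time $\sigma_\ell$ the curve $\eta'$ has covered length $\ell$ of $\xi_b$, and its left boundary is the dashed line. It fills the part of area $U$ before that time and the part of area $V$ afterwards.}\label{fig:triangle}
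\end{figure}

\section{Preliminaries}\label{sec:pre}

Sections~\ref{subsec:ig} and~\ref{subsec:mot} state the results on SLE and LQG that we use. Section~\ref{subsec:order} draws some immediate consequences. We keep the notation $\xi_a,p_a,c_a,w_a,\omega$, and write $\mu$ and $\nu$ for the quantum area and length measures of $h$. A point is \emph{simple} for a curve if the curve visits it exactly once.

\subsection{Imaginary geometry flow lines}\label{subsec:ig}

Let $\Gamma_a$ be the north-going space-filling counterflow line of $\wh h-a\chi$, parametrized by $\mu$ with $\Gamma_a(0)=0$. In particular $\Gamma_0=\eta'$. The first two facts below are from~\cite[Theorems 1.9, 1.11 and 1.16]{MS17}. They hold almost surely for any fixed angles.

\begin{enumerate}[({I}1)]
\item The curve $\Gamma_a$ is continuous, fills the plane, tends to $\infty$ as $t\to\pm\infty$, and determines $\wh h$.
\item The flow lines $\xi_a$ may touch but do not cross, and they are arranged clockwise as $a$ runs through a period of length $2\pi$. Let $S_{a,b}$ be the closed sector from $\xi_a$ clockwise to $\xi_b$. Then $\Gamma_a([0,\infty))=S_{a,a+\pi}$ and $\Gamma_a((-\infty,0])=S_{a-\pi,a}$.
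\end{enumerate}
Modulo $2\pi\chi$, the field $\wh h-a\chi$ has the law of $\wh h$. This gives \emph{rotation invariance}:
\begin{equation}\label{eq:rotation}
(h,\Gamma_a,\xi_a,\xi_b)\overset{d}{=}(h,\Gamma_0,\xi_0,\xi_{b-a}).
\end{equation}
Reflecting the plane in the vertical axis and changing the sign of $\wh h$ also preserves the law. It exchanges left with right and $\theta$ with $-\theta$, so (see also~\cite[Section 1.3.1]{BHSY23})
\begin{equation}\label{eq:mirror}
p_{\pi-a}=1-p_a,\qquad 0\le a\le\pi.
\end{equation}

\subsection{Mating of trees and the contour decomposition}\label{subsec:mot}

Let $L_t$ and $R_t$ be the changes, since time $0$, of the quantum lengths of the left and right boundaries of $\Gamma_0((-\infty,t])$. We need three parts of the mating-of-trees theorem; see~\cite[Section 1.3 and Theorem 1.9]{DMS21}, \cite{GHMS17}, and the survey~\cite[Section 4]{GHS19}.

\begin{enumerate}[({M}1)]
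\item The process $Z=(L,R)$ is a Brownian motion whose coordinates have equal variance and correlation $-\cos(\pi\gamma^2/4)=\cos\omega$.
\item Almost surely, for all $t\ge0$ we have $\nu(\xi_\pi\cap\Gamma_0([0,t]))=-\min_{[0,t]}R$, and $\Gamma_0(t)\in\xi_\pi$ if $R_t=\min_{[0,t]}R$. The same holds for $\xi_0$ and $L$. Moreover, for all $t\in\bbR$, the point $\Gamma_0(t)$ is simple for $\Gamma_0$ unless $t$ is a one-sided local minimum of $L$ or of $R$.
\item For fixed $s$, moving the origin to $\Gamma_0(s)$ and shifting time by $s$ preserves the law of the curve-decorated quantum surface.
\end{enumerate}
By (I1), the curve $\Gamma_0$ determines every $\Gamma_a$, in a way that commutes with affine maps. So (M3) holds jointly for these curves, each with its time shifted so that it passes through the new origin at time $0$.

Changing the unit of length affects neither $p_a$ nor $c_a$. We choose the unit so that $L$ and $R$ are standard Brownian motions. Let $(\cF_t)_{t\geq0}$ be the completed natural filtration of $(Z_t)_{t\ge0}$.

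The next statement defines $X$ and $c_a$. It is~\cite[Propositions 3.2 and 3.3]{GHS16}, in the form of a stochastic differential equation given in~\cite[Section 2 and the proof of Theorem 1.17]{Bor23}.

\begin{proposition}\label{prop:contour}
Let $a\in(0,\pi)$. Then $p_a\in(0,1)$, and the equation
\begin{equation}\label{eq:sde}
dX_t=\one_{X_t>0}\,dR_t-\one_{X_t<0}\,dL_t+(2p_a-1)\,d\cL_t,\qquad X_0=0,
\end{equation}
where $\cL$ is the symmetric local time of $X$ at $0$, has a pathwise unique strong solution $(X^a,\cL^a)$. The process $X^a$ is a skew Brownian motion with parameter $p_a$. For fixed $t>0$, almost surely $X^a_t>0$ if and only if $\Gamma_0(t)$ is to the left of $\xi_a$. Finally, $c_a\in(0,\infty)$, and almost surely
\[\cL^a_t=c_a\,\nu(\xi_a\cap\Gamma_0([0,t]))\qquad\text{for all }t\ge0.\]
\end{proposition}

At the endpoints, $p_0=0$, $p_\pi=1$, and (M2) gives $c_0=c_\pi=1$. For $a=\pi$, the description above holds with $\cL^\pi_t=-\min_{[0,t]}R$ and $X^\pi=R+\cL^\pi$.

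For $s\ge0$, let $(X^{a,s}_t,\cL^{a,s}_t)_{t\ge s}$ be the solution of~\eqref{eq:sde} started from $0$ at time $s$. By Tanaka's formula, the positive and negative parts of $X=X^{a,s}$ satisfy
\begin{equation}\label{eq:tanaka}
dX^+=\one_{X>0}\,dR+p_a\,d\cL^{a,s},\qquad dX^-=\one_{X<0}\,dL+(1-p_a)\,d\cL^{a,s}.
\end{equation}

\subsection{The order of visits}\label{subsec:order}

Let $T_a(t)$ be the first time at which $\Gamma_a$ visits $\Gamma_0(t)$. By (M2) and~\eqref{eq:rotation}, the origin and $\mu$-almost every point are simple for $\Gamma_a$. Hence $T_a(0)=0$, and $T_a$ preserves Lebesgue measure. By (M3), for fixed $t$ the point $\Gamma_0(t)$ is almost surely simple for $\Gamma_a$. We also have
\begin{equation}\label{eq:continuity}
T_a\text{ is continuous at every $t$ such that $\Gamma_0(t)$ is simple for $\Gamma_a$.}
\end{equation}
Indeed, if $t_n\to t$, then by (I1) the times $T_a(t_n)$ are bounded, and $\Gamma_a$ maps each of their limit points to $\Gamma_0(t)$.

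\begin{lemma}\label{lem:order}
Fix $0<a\le b\le\pi$ and $0\le s<t$. Almost surely:
\begin{enumerate}[(i)]
\item $X^{a,s}_t$ and $T_a(s)-T_a(t)$ are nonzero and have the same sign;
\item if $T_a(t)<T_a(s)$, then $T_b(t)<T_b(s)$;
\item for every $u>s$ with $R_u=\min_{[s,u]}R$, we have $\Gamma_0(u)\in\Gamma_a([T_a(s),\infty))$.
\end{enumerate}
In particular, $p_a\le p_b$.
\end{lemma}

\begin{proof}
By (M3) we may take $s=0$. The point $\Gamma_0(t)$ is simple for $\Gamma_a$ and is not the origin. If it is left of $\xi_a$, it lies in $S_{0,a}\subset\Gamma_a((-\infty,0])$, so $T_a(t)<0$. Otherwise it lies in $S_{a,\pi}\subset\Gamma_a([0,\infty))$, so $T_a(t)>0$. With Proposition~\ref{prop:contour} this gives (i). Part (ii) follows from $S_{0,a}\subset S_{0,b}$. Part (iii) follows from (M2) and $\xi_\pi\subset\Gamma_a([0,\infty))$.
\end{proof}

\section{One triangle and two space-filling curves}\label{sec:triangle}

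For $0\le a<b\le\pi$ and $\ell>0$, define
\[
\sigma^{a,b}_\ell=\inf\{t\ge0:\nu(\xi_b\cap\Gamma_a([0,t]))>\ell\},\qquad
A_{a,b}(\ell)=\mu\big(S_{a,b}\cap\Gamma_a([0,\sigma^{a,b}_\ell])\big).
\]
This is our definition of the area of the triangle in Figure~\ref{fig:triangle}. By~\eqref{eq:rotation},
\begin{equation}\label{eq:same-law}
A_{a,b}(\ell)\overset d=A_{0,b-a}(\ell).
\end{equation}
We abbreviate $\sigma_\ell=\sigma^{0,b}_\ell=\inf\{t:\cL^b_t>c_b\ell\}$. This is a finite stopping time, at which $X^b=0$ and $\cL^b=c_b\ell$. The goal of this section is to express $A_{a,b}(\ell)$ in the time of $\Gamma_0$.

\begin{proposition}\label{prop:triangle}
Fix $0<a<b\le\pi$. For $s>0$ put
\[
U(s)=\Leb\{t\in(0,s):X^a_t<0<X^b_t\},\qquad V(s)=\Leb\{t>s:0<T_a(t)<T_a(s)\}.
\]
Almost surely, for almost every $\ell$, the function $V$ is continuous at $\sigma_\ell$ and
\[A_{a,b}(\ell)=U(\sigma_\ell)+V(\sigma_\ell).\]
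\end{proposition}

\subsection{Typical points of a flow line}

\begin{lemma}\label{lem:simple}
Fix $0\le a<b\le\pi$. Almost surely, the length measure on $\xi_b$ is the image of Lebesgue measure on $(0,\infty)$ under $\ell\mapsto\Gamma_a(\sigma^{a,b}_\ell)$. If $b-a<\pi$, then $\nu$-almost every point of $\xi_b$ is simple for $\Gamma_a$.
\end{lemma}

\begin{proof}
By~\eqref{eq:rotation} we may take $a=0$. For $z\in\xi_b$ let $\tau(z)=\min\{t\ge0:\Gamma_0(t)=z\}$. By Proposition~\ref{prop:contour}, the image of the length measure under $\tau$ is $c_b^{-1}d\cL^b$. This is also the image of Lebesgue measure under $\ell\mapsto\sigma_\ell$. Applying $\Gamma_0$ gives the first claim.

Now let $b<\pi$. By the strong Markov property and uniqueness for~\eqref{eq:sde}, $\ell\mapsto L_{\sigma_\ell}$ is a L\'evy process. By Brownian scaling it is strictly $1$-stable, so it is either a pure drift or a Cauchy process with drift. Its jumps are the increments of $L$ over the excursions of $X^b$. On the event $X^b_1>0$, the current excursion ends when $R$ first falls to $R_1-X^b_1$. Since $|\cos\omega|<1$, the value of $L$ at that time has a density given $\cF_1$. So there are nonzero jumps, and the process is Cauchy with drift. The same holds for $R_{\sigma_\ell}$, using the negative excursions.

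Fix $\ell$. Almost surely, such a process takes values below its value at $\ell$ arbitrarily close to $\ell$ on both sides, and $\sigma$ is continuous at $\ell$. So $\sigma_\ell$ is not a one-sided local minimum of $L$ or $R$, and $\Gamma_0(\sigma_\ell)$ is simple by (M2). Fubini's theorem and the first claim finish the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:triangle}}

Call $\ell$ \emph{good} if $\Gamma_0(\sigma_\ell)$ is simple for $\Gamma_a$ and, in the case $b<\pi$, the process $X^b$ takes both signs immediately after $\sigma_\ell$. Almost surely, almost every $\ell$ is good, by Lemma~\ref{lem:simple} for the pairs $(0,b)$ and $(a,b)$ and by the strong Markov property. For good $\ell$, the map $T_a$ is continuous at $\sigma_\ell$ by~\eqref{eq:continuity}. So is $V$, because $T_a$ preserves Lebesgue measure and hence
\[|V(s)-V(s')|\le|s-s'|+|T_a(s)-T_a(s')|.\]

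Call $t>0$ \emph{typical} if $X^a_t$ and $X^b_t$ have the signs of $-T_a(t)$ and $-T_b(t)$, Lemma~\ref{lem:order}(ii) holds for every pair formed by $t$ and a positive rational, and Lemma~\ref{lem:order}(iii) holds with $t$ as the initial time. Almost surely, all positive rationals and almost all positive reals are typical.

\medskip\noindent\textbf{Step 1.} We claim that for good $\ell$ and typical $t$,
\begin{align}
t<\sigma_\ell\ \text{ and }\ X^b_t>0\quad&\Longrightarrow\quad T_a(t)\le T_a(\sigma_\ell),\label{eq:before}\\
t>\sigma_\ell\ \text{ and }\ T_a(t)<T_a(\sigma_\ell)\quad&\Longrightarrow\quad X^b_t>0.\label{eq:after}
\end{align}
Suppose first that $b<\pi$. Choose rationals $s_n\downarrow\sigma_\ell$ and $s'_n\downarrow\sigma_\ell$ with $T_b(s'_n)<0<T_b(s_n)$. In~\eqref{eq:before} we have $t<s_n$ and $T_b(t)<0<T_b(s_n)$. Lemma~\ref{lem:order}(ii) then gives $T_a(t)\le T_a(s_n)$, and we let $n\to\infty$. In~\eqref{eq:after} we have $s_n'<t$ and $T_a(t)<T_a(s'_n)$ for large $n$. The same lemma gives $T_b(t)<T_b(s_n')<0$, so $X^b_t>0$.

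If $b=\pi$, then $X^b_t>0$ for all typical $t$, so~\eqref{eq:after} is trivial. Also $R$ is at its running minimum at time $\sigma_\ell$, so~\eqref{eq:before} follows from Lemma~\ref{lem:order}(iii) and the simplicity of $\Gamma_0(\sigma_\ell)$.

\medskip\noindent\textbf{Step 2.} We claim that $T_a(\sigma_\ell)=\sigma^{a,b}_\ell$ for almost every $\ell$. Let $\ell'<\ell$ be good. Applying~\eqref{eq:before} along rationals $t\downarrow\sigma_{\ell'}$ with $X^b_t>0$ gives $T_a(\sigma_{\ell'})\le T_a(\sigma_\ell)$. So both sides of the claim are nondecreasing in $\ell$ on a set of full measure. By Lemma~\ref{lem:simple}, both send Lebesgue measure to the same locally finite measure, namely the image under $\Gamma_a^{-1}$ of the length measure on $\xi_b$. Two such maps agree almost everywhere.

\medskip\noindent\textbf{Step 3.} Up to a null set, $\Gamma_0$ is in $S_{a,b}$ exactly at the times $t>0$ with $X^a_t<0<X^b_t$. By Step 2,
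\[A_{a,b}(\ell)=\Leb\{t>0:\ X^a_t<0<X^b_t,\ T_a(t)\le T_a(\sigma_\ell)\}\]
for almost every $\ell$. By~\eqref{eq:before}, the times $t<\sigma_\ell$ contribute $U(\sigma_\ell)$. For $t>\sigma_\ell$, the condition $X^b_t>0$ is redundant by~\eqref{eq:after}, and $X^a_t<0$ means $T_a(t)>0$. These times therefore contribute $V(\sigma_\ell)$. \qed

\section{The constant $p$ and rotation invariance}\label{sec:p}

In Section~\ref{subsec:area} we compute the law of each side of~\eqref{eq:same-law}. In Section~\ref{subsec:formula} we solve the resulting equation.

\subsection{Computation of quantum area by optional stopping}\label{subsec:area}

We use one standard fact. Let $N$ be a continuous local martingale with $N_0=0$ that is bounded below up to a stopping time $\tau\le\infty$. For $\lambda>0$, the exponential local martingale of $-\lambda N$ is then bounded up to $\tau$, so
\begin{equation}\label{eq:ost}
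\bbE\big[\exp(-\lambda N_\tau-\tfrac12\lambda^2\langle N\rangle_\tau)\big]=1.
\end{equation}

\begin{proposition}\label{prop:area}
For $0<b<\pi$ and all $\ell,\lambda>0$,
\begin{equation}\label{eq:area-0}
\bbE\big[\exp(-\tfrac12\lambda^2A_{0,b}(\ell))\big]=\exp(-\lambda\,p_bc_b\,\ell).
\end{equation}
For $0<a<b\le\pi$, almost every $\ell>0$ and all $\lambda>0$,
\begin{equation}\label{eq:area-a}
\bbE\big[\exp(-\tfrac12\lambda^2|w_a|^2A_{a,b}(\ell))\big]=\exp(-\lambda\,(p_b-p_a)c_b\,\ell).
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:tanaka}, the martingale $N=\int\one_{X^b>0}\,dR$ equals $(X^b)^+-p_b\cL^b$. It is at least $-p_bc_b\ell$ on $[0,\sigma_\ell]$, with equality at $\sigma_\ell$, and $\langle N\rangle_{\sigma_\ell}=A_{0,b}(\ell)$. So~\eqref{eq:area-0} follows from~\eqref{eq:ost}.

For~\eqref{eq:area-a}, introduce
\[g(x)=(1-p_a)x^+-p_ax^-,\qquad M=p_aL+(1-p_a)R,\qquad v=|w_a|.\]
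The function $g$ is strictly increasing, and $g(0)=0$. By (M1), $M$ is a Brownian motion with variance $p_a^2+(1-p_a)^2+2p_a(1-p_a)\cos\omega=v^2$ per unit time. For $e\in\{a,b\}$ and $s\ge0$, equation~\eqref{eq:tanaka} gives
\begin{equation}\label{eq:g}
dg(X^{e,s})=\one_{X^{e,s}>0}\,dM-p_a\,dL+(p_e-p_a)\,d\cL^{e,s}.
\end{equation}
Here we used that $X^{e,s}$ spends zero time at $0$.

\medskip\noindent\textbf{Step 1: comparison.} Let $D_t=g(X^{e,s}_t)-g(X^a_t)$ for $t\ge s$. We consider two situations:
\begin{enumerate}[(1)]
\item $e=b$ and $s=0$;
\item $e=a$ and $s>0$, on the event $\{X^a_s<0\}$, where $T_a(s)>0$.
\end{enumerate}
In both, $D_s\geq0$, and $X^a_t>0$ implies $X^{e,s}_t>0$ for almost every $t>s$. In (1) this is Lemma~\ref{lem:order}(i) and (ii). In (2) it follows from Lemma~\ref{lem:order}(i), since $T_a(t)<0$ implies $T_a(t)<T_a(s)$. Subtracting two instances of~\eqref{eq:g} therefore gives
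\begin{equation}\label{eq:D}
dD=\one_I\,dM+(p_e-p_a)\,d\cL^{e,s},\qquad I=\{t>s:X^a_t<0<X^{e,s}_t\}.
\end{equation}
Now $D>0$ on $I$, and $D$ is nondecreasing on any interval disjoint from $I$. So $D$ can never become negative.

\medskip\noindent\textbf{Step 2: the area $V$.} We show that for fixed $s>0$,
\begin{equation}\label{eq:V}
\bbE\big[\exp(-\tfrac12\lambda^2v^2V(s))\,\big|\,\cF_s\big]=\exp(-\lambda p_a(X^a_s)^-).
\end{equation}
If $X^a_s>0$, then $T_a(s)<0$ and $V(s)=0$, so both sides are $1$. Otherwise we are in situation (2). There $D$ is a nonnegative local martingale started from $D_s=p_a(X^a_s)^-$. By Lemma~\ref{lem:order}(i), $\Leb(I)=V(s)\le T_a(s)<\infty$, so the total quadratic variation of $D$ is $v^2V(s)$.

The limit $D_\infty$ exists and must be $0$. If it were positive, then $I$ would contain every large $t$ with $-D_\infty/2<g(X^a_t)<0$. These times have infinite measure by the recurrence of $X^a$, contradicting $\Leb(I)<\infty$. Now~\eqref{eq:V} is~\eqref{eq:ost} with $\tau=\infty$, applied to $D_{s+\cdot}-D_s$ conditionally on $\cF_s$.

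\medskip\noindent\textbf{Step 3: the whole triangle.} By Fubini's theorem, for almost every $\ell$ the conclusion of Proposition~\ref{prop:triangle} holds almost surely. Fix such an $\ell$, and write $\sigma=\sigma_\ell$ and $s_n=2^{-n}\lceil2^n\sigma\rceil$. The stopping time $s_n$ takes countably many values, and $U(\sigma)$ is $\cF_{s_n}$-measurable. So~\eqref{eq:V} gives
\[
\bbE\big[\exp(-\tfrac12\lambda^2v^2(U(\sigma)+V(s_n)))\big]=\bbE\big[\exp(-\tfrac12\lambda^2v^2U(\sigma)-\lambda p_a(X^a_{s_n})^-)\big].
\]
Letting $n\to\infty$, we get from Proposition~\ref{prop:triangle} and bounded convergence that
\begin{equation}\label{eq:almost}
\bbE\big[\exp(-\tfrac12\lambda^2v^2A_{a,b}(\ell))\big]=\bbE\big[\exp(-\tfrac12\lambda^2v^2U(\sigma)-\lambda p_a(X^a_{\sigma})^-)\big].
\end{equation}

Finally, take $D$ and $I$ from situation (1). Put $N=\int\one_I\,dM$ and $x=(p_b-p_a)c_b\ell$. Then $\langle N\rangle_\sigma=v^2U(\sigma)$. By Step 1, $N=D-(p_b-p_a)\cL^b\ge-x$ on $[0,\sigma]$. Since $X^b_\sigma=0$ and $D_\sigma\ge0$, we have $X^a_\sigma\le0$, and hence
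\[p_a(X^a_\sigma)^-=D_\sigma=N_\sigma+x.\]
By~\eqref{eq:ost}, the right side of~\eqref{eq:almost} equals $e^{-\lambda x}$.
\end{proof}

\subsection{The formulas for $p_\gamma(\theta)$ and $c_\gamma(\theta)$}\label{subsec:formula}

\begin{proof}[Proof of Theorems~\ref{thm:p} and~\ref{thm:c}]
Combining~\eqref{eq:same-law} with Proposition~\ref{prop:area} proves~\eqref{eq:functional} for all $0<a<b\le\pi$. Write
\[c_aw_a=r_ae^{i\psi_a},\qquad r_a>0,\quad\psi_a\in[0,\omega].\]
Then $\psi$ is nondecreasing, $0<\psi_a<\omega$ for $0<a<\pi$, and $(r_\pi,\psi_\pi)=(1,\omega)$. Since $\operatorname{Im}w_a=p_a\sin\omega$ and $\operatorname{Im}(w_b\overline{w_a})=(p_b-p_a)\sin\omega$, multiplying~\eqref{eq:functional} by $\sin\omega$ gives
\begin{equation}\label{eq:polar}
r_{b-a}\sin\psi_{b-a}=r_b\sin(\psi_b-\psi_a),\qquad 0<a<b\le\pi.
\end{equation}
By~\eqref{eq:mirror}, $\psi_{\pi-a}=\omega-\psi_a$. Taking $b=\pi$ in~\eqref{eq:polar} therefore gives $r_{\pi-a}=1$. So $r=1$ on $(0,\pi]$.

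Let $x,y>0$ with $x+y\le\pi$. By~\eqref{eq:polar},
\[\sin\psi_x=\sin(\psi_{x+y}-\psi_y),\qquad\sin\psi_y=\sin(\psi_{x+y}-\psi_x),\]
and all four angles lie in $[0,\pi)$. Suppose that $\psi_{x+y}\neq\psi_x+\psi_y$. Then in each equation the two angles add up to $\pi$. Summing these two relations gives $\psi_{x+y}=\pi$, which is impossible. Hence $\psi$ is additive. Being monotone, it is linear, and so
\begin{equation}\label{eq:answer}
c_a\big(1-p_a+p_ae^{i\omega}\big)=e^{i\omega a/\pi},\qquad0\le a\le\pi.
\end{equation}
The case $a=0$ is included because $p_0=0$ and $c_0=1$.

Solving~\eqref{eq:answer} for the coefficients of $e^{i\omega}$ and $1$, and setting $a=\frac\pi2-\theta$, we obtain
\[
p_\gamma(\theta)c_\gamma(\theta)=\frac{\sin((\frac12-\frac{\gamma^2}8)(\pi-2\theta))}{\sin\omega},\qquad
(1-p_\gamma(\theta))c_\gamma(\theta)=\frac{\sin((\frac12-\frac{\gamma^2}8)(\pi+2\theta))}{\sin\omega}.
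\]
The ratio of these identities is~\eqref{eq:p}. Their sum is $c_\gamma(\theta)=\cos(\omega\theta/\pi)/\cos(\omega/2)$, which is~\eqref{eq:c}.
\end{proof}

\end{document}
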